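\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\dbar}{\bar d}
\newcommand{\dmax}{d_{\max}}
\newcommand{\Sinv}{\Sigma_{SS}^{-1}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\ones}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Lasso thresholds for noisy sparsity recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lasso is a standard tool for locating the $s$ non-zero entries of a vector in $\R^p$ from $n$ noisy linear observations. A theorem of Wainwright (2006) places its transition from failure to success, for correlated Gaussian designs, between two explicit multiples of $s\log(p-s)$. We give a short, self-contained proof. Success follows from the chi-square law of a single quadratic form, together with the polarization identity. Failure follows by revealing the coordinates of a Gaussian vector one at a time. The only probability estimates taken from outside are tail bounds for one normal or chi-square variable, and the resulting constants improve on the original ones. The 2006 statement is recovered in full whenever $s\le p/(1+\Cmax)$, where $\Cmax$ bounds the spectrum of the covariance. For denser vectors we show by example that both halves of that statement can fail as printed. Our theorem gives a corrected form with no restriction on $s/p$.
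\end{abstract}

\section{Introduction}

Variable selection in regression, the estimation of graphs, and sparse signal recovery all ask for the set of non-zero coordinates of a vector that is seen only through noisy measurements. In the basic model, a fixed vector $\beta^*\in\R^p$ has support $S$ of size $s$, and one observes
\begin{equation}\label{eq:model}
Y=X\beta^*+W .
\end{equation}
Here the $n$ rows of $X$ are independent $N(0,\Sigma)$ vectors, and $W\sim N(0,\sigma^2I_n)$ is independent of $X$. For a parameter $\lambda=\lambda_n>0$, the Lasso~\cite{Tib} is the convex program
\begin{equation}\label{eq:lasso}
\min_{\beta\in\R^p}\ \frac1{2n}\|Y-X\beta\|_2^2+\lambda\|\beta\|_1 .
\end{equation}
Let $\Rec$ be the event that some minimizer $\widehat\beta$ satisfies $\sgn(\widehat\beta)=\sgn(\beta^*)$, where $\sgn(0)=0$. The question is how many observations are needed to make $\Rec$ likely.

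\subsection{Overview of previous work}

The description of $\Rec$ through optimality conditions, and the role of incoherence, appear in work of Fuchs~\cite{Fuchs}, Meinshausen and B\"uhlmann~\cite{MB}, and Zhao and Yu~\cite{ZY}. Wainwright~\cite[Theorem 1]{W06} located the transition between $2\theta_\ell\,s\log(p-s)$ and $2\theta_u\,s\log(p-s)$, with explicit constants that both equal one when $\Sigma=I$. His argument uses second moments of inverse Wishart matrices, the Sudakov--Fernique inequality and an error bound for it, the asymptotics of Gaussian maxima, and concentration for Lipschitz functions. The journal version~\cite{W09} revises the hypotheses and constants and gives finite-sample bounds. It controls the error on the support through extreme singular values and a separate argument with random rotations. Its converse still rests on Gaussian comparison and concentration. Later extensions import parts of that proof~\cite{NLC} or follow its plan~\cite{CG}.

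Other arguments are known for parts of the sufficiency statement. For $\Sigma=I$, Cand\`es and Recht~\cite{CR} treat noiseless recovery using the chi-square law recalled in Lemma~\ref{lem:chi} below, and Dossal et al.~\cite{DCPF} treat bounded noise using finer properties of inverse Wishart matrices. For general $\Sigma$, one can bound the error on the support by an operator norm, as in Jia et al.~\cite{JRY}. This requires non-zero coefficients of order $\lambda\sqrt s$ instead of $\lambda$.

\subsection{Our contributions}

We keep the first step of~\cite{W06}, which writes down the optimality conditions and then conditions on the noise and the columns in $S$. Our union bound off the support is essentially that of~\cite{CR,W09}. The two difficult steps are replaced as follows.
\begin{itemize}
\item \emph{The error on the support.} Each coordinate of the bias is a bilinear form in the inverse Gram matrix. It is therefore a difference of two quadratic forms, and each of these is a constant divided by a chi-square variable. No matrix concentration is needed.
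\item \emph{The converse.} Conditioning a Gaussian vector on $k$ coordinates removes at most $k$ times the top eigenvalue from the trace of its covariance. So a constant fraction of the dual constraints can be tested in turn, each with a fresh chance of being violated. No comparison inequality, concentration of measure, or case distinction on $\lambda$ is needed.
\end{itemize}
Both devices are familiar elsewhere. Polarization is the usual passage from norms to inner products for random projections~\cite{AV}. The choice of coordinates by a trace count is that of the Dvoretzky--Rogers lemma~\cite{DR}, and successive conditioning is a standard route to small-ball bounds~\cite{LS}. We have not seen them applied to this theorem.

One caveat is needed. Read literally, Theorem 1 of~\cite{W06} is false for some vectors whose support is a large part of the coordinates, so it cannot be proved with no change at all. We prove a corrected form for every ratio $s/p$, and deduce the printed statement whenever $s\le p/(1+\Cmax)$.

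Section~\ref{sec:prelim} sets out three lemmas, each proved in a few lines in the appendices. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:ex} gives the counterexamples to the literal statement; the proof does not depend on them. Section~\ref{sec:disc} closes with some remarks.

\section{Some preliminary analysis}\label{sec:prelim}

Assume $n>s$, and let $X_S$ and $X_{S^c}$ hold the columns of $X$ inside and outside $S$. Assume also that $\Sigma_{SS}$ is invertible, and put
\begin{gather*}
N=p-s,\qquad m=n-s+1,\qquad b=\sgn(\beta^*_S),\qquad \rho=\min_{i\in S}|\beta^*_i|,\\
A=X_S^TX_S,\qquad \Gamma=\Sigma_{S^cS^c}-\Sigma_{S^cS}\Sinv\Sigma_{SS^c}.
\end{gather*}
Then $A$ is invertible almost surely. Writing $\tail$ for the standard normal upper tail, we use the textbook bounds (see, e.g.,~\cite[Chapter 2]{W19})
\begin{align}
(2\pi)^{-1/2}e^{-(t+1)^2/2}\le\tail(t)&\le e^{-t^2/2} &&(t\ge0),\label{eq:gtail}\\
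\Prob\big[\,|\chi^2_m/m-1|>t\,\big]&\le 2e^{-mt^2/8} &&(0<t<1).\label{eq:ctail}
\end{align}

\subsection{Necessary and sufficient conditions}

Let $P=X_SA^{-1}X_S^T$ be the projection onto the range of $X_S$. Define
\[
U=A^{-1}X_S^TW-n\lambda A^{-1}b,\qquad V=\frac1{n\lambda}X_{S^c}^T(W-X_SU).
\]
These are the error on $S$ and the dual vector off $S$ that a solution with the correct signs must have. The following lemma is the standard reduction~\cite{Fuchs,W06}; its proof is in Appendix~\ref{app:kkt}.

\begin{lemma}\label{lem:kkt}
The event $\Rec$ occurs if and only if $\sgn(\beta^*_S+U)=b$ and $\|V\|_\infty\le1$. Given $(X_S,W)$, the vector $V$ is Gaussian with mean $\Sigma_{S^cS}\Sinv b$ and covariance $M\Gamma$, where
\begin{equation}\label{eq:M}
M=b^TA^{-1}b+\frac{\|(I-P)W\|_2^2}{n^2\lambda^2}.
\end{equation}
\end{lemma}

\subsection{Two Gaussian lemmas}

The next fact is classical, and it is all we need to know about the random matrix $A$. It is proved in Appendix~\ref{app:chi}.

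\begin{lemma}\label{lem:chi}
For fixed $v\ne0$, we have $v^T\Sinv v\,/\,v^TA^{-1}v\sim\chi^2_m$. Hence, with $F=mA^{-1}-\Sinv$, every fixed $v\in\R^s$ and $\eta\in(0,1]$ satisfy
\[
\Prob\big[\,|v^TFv|>\eta\,v^T\Sinv v\,\big]\le 2e^{-m\eta^2/32}.
\]
\end{lemma}

The converse rests on the following bound, proved in Appendix~\ref{app:cube}.

\begin{lemma}\label{lem:cube}
Let $Z$ be a Gaussian vector in $\R^N$, with any mean and with covariance $Q\preceq CI$.
\begin{enumerate}
\item[(a)] Conditioning on $k$ coordinates lowers the trace of the covariance by at most $kC$.
\item[(b)] If $\tr Q\ge N(d+\delta)$ with $d,\delta>0$, then for all $t>0$,
\[
\Prob\big[\|Z\|_\infty\le t\big]\le\exp\Big(-\frac{\delta N}{C}\,\tail\big(t/\sqrt d\,\big)\Big).
\]
\end{enumerate}
\end{lemma}

\section{Recovery of sparsity: random Gaussian ensembles}\label{sec:main}

\subsection{Statement of main result}

The standing assumptions are those of~\cite{W06}. We consider a sequence of models~\eqref{eq:model} along which $s$, $n-s$ and $N$ tend to infinity. The matrices $\Sigma$ have unit diagonal and satisfy
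\begin{equation}\label{eq:ass}
\Sigma_{SS}\succeq\Cmin I,\qquad \Sigma\preceq\Cmax I,\qquad
\|\Sinv\|_\infty\le\Dmax,\qquad \|\Sigma_{S^cS}\Sinv\|_\infty\le1-\epsilon .
\end{equation}
For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum. The noise level $\sigma$, the positive numbers $\Cmin,\Cmax,\Dmax$, and $\epsilon\in(0,1]$ are fixed. Note that $\Cmax\ge1$. Set
\[
q=\frac{b^T\Sinv b}{s},\qquad \mu=\|\Sigma_{S^cS}\Sinv b\|_\infty,\qquad
\dbar=\frac{\tr\Gamma}{N},\qquad \dmax=\max_j\Gamma_{jj}.
\]
Then $1/\Cmax\le q\le1/\Cmin$, $\mu\le1-\epsilon$ and $\dbar\le\dmax\le1$. Our thresholds, which may vary along the sequence, are
\begin{equation}\label{eq:tau}
\tau_\ell=q\,\dbar\ \ge\ \frac{\dbar}{\Cmax},\qquad\qquad
\tau_u=\frac{q\,\dmax}{(1-\mu)^2}\ \le\ \frac1{\epsilon^2\Cmin}.
\end{equation}

\begin{theorem}\label{thm}
Under these assumptions, the following hold for each fixed $\nu>0$.
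\begin{enumerate}
\item[(a)] If $n<2(\tau_\ell-\nu)\,s\log N+s+1$, then $\Prob[\Rec]\to0$ for every sequence $\lambda>0$.
\item[(b)] If $n>2(\tau_u+\nu)\,s\log N+s$, and
\begin{equation}\label{eq:lam}
\frac{n\lambda^2}{\log N}\to\infty,\qquad
\frac1\rho\bigg[\lambda+\sqrt{\frac{\log s}{n}}+\lambda\sqrt{\frac{s\log s}{n}}\,\bigg]\to0,
\end{equation}
then $\Prob[\Rec]\to1$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} The lower threshold never degenerates. If $a^T$ is row $j$ of $\Sigma_{S^cS}\Sinv$, then $\Gamma_{jj}=1-a^T\Sigma_{SS}a\ge1-\|a\|_1^2\ge\epsilon$. Thus $\tau_\ell\ge\epsilon/\Cmax$.

\subsection{Some consequences}

For the uniform ensemble $\Sigma=I$ we have $\tau_\ell=\tau_u=1$, which is the sharp threshold $2s\log(p-s)$. For general $\Sigma$, the constants of~\cite{W06} are
\[
\theta_\ell=\frac{\big(\sqrt{\Cmax}-\sqrt{\Cmax-1/\Cmax}\big)^2}{\Cmax(2-\epsilon)^2}
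=\frac{\big(1-\sqrt{1-\Cmax^{-2}}\big)^2}{(2-\epsilon)^2},
\qquad \theta_u=\frac{\Cmax}{\epsilon^2\Cmin}.
\]
Since $x/2\le1-\sqrt{1-x}\le x$ on $[0,1]$, we have
\begin{equation}\label{eq:theta}
\tfrac1{16}\Cmax^{-4}\le\theta_\ell\le\Cmax^{-4}.
\end{equation}

\begin{corollary}[Wainwright's theorem]\label{cor}
Fix $\nu>0$, and suppose that $s\le p/(1+\Cmax)$.
\begin{enumerate}
\item[(a)] If $n<2(\theta_\ell-\nu)\,s\log N+s+1$, then $\Prob[\Rec]\to0$ for every sequence $\lambda>0$.
\item[(b)] If $n>2(\theta_u+\nu)\,s\log N+s$, $n\lambda^2/\log N\to\infty$ and $\big(\lambda+\sqrt{(\log s)/n}\big)/\rho\to0$, then $\Prob[\Rec]\to1$.
\end{enumerate}
Without the bound on $s/p$, part (a) holds whenever $\dbar\ge\Cmax^{-3}$, and part (b) holds whenever $s\log s=O(n)$.
\end{corollary}

\begin{proof}
If $\dbar\ge\Cmax^{-3}$, then $\tau_\ell\ge\theta_\ell$ by~\eqref{eq:tau} and~\eqref{eq:theta}. We always have $\tau_u\le\theta_u$, and the last term in the bracket of~\eqref{eq:lam} is $O(\lambda)$ when $s\log s=O(n)$. This proves the final sentence.

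Now let $p\ge(1+\Cmax)s$, that is, $N\ge s\,\Cmax$. Then $N\ge s$, so the sample size in (b) gives $s\log s=O(n)$. Lemma~\ref{lem:cube}(a), applied to one row of $X$ and the coordinates in $S$, gives
\[
\tr\Gamma\ \ge\ p-s\,\Cmax\ =\ N-s(\Cmax-1)\ \ge\ N/\Cmax .
\]
Hence $\dbar\ge\Cmax^{-1}\ge\Cmax^{-3}$.
\end{proof}

Thus, for $s\le p/(1+\Cmax)$, the constants $\theta_\ell$ and $\theta_u$ can be improved to $\Cmax^{-2}$ and $1/(\epsilon^2\Cmin)$.

\subsection{Proof of Theorem~\ref{thm}(b)}

By Lemma~\ref{lem:kkt}, it is enough that $\|V\|_\infty\le1$ and $\|U\|_\infty<\rho$ with probability tending to one. The hypothesis gives $m>2(\tau_u+\nu)s\log N$, so $m/s\to\infty$ and $n/m\to1$. Here and in part (a), Lemma~\ref{lem:chi} and $m\to\infty$ give
\begin{equation}\label{eq:bAb}
b^TA^{-1}b=(1+o_P(1))\,\frac{qs}{m}.
\end{equation}

\paragraph{Analysis of $V$.}
Since $\tau_u$ is bounded, there is a constant $c>0$ with $\tau_u/(\tau_u+\nu)\le1-2c$. From~\eqref{eq:M}, \eqref{eq:bAb} and $\|W\|_2^2=O_P(n)$,
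\[
\frac{2M\dmax\log N}{(1-\mu)^2}
\le(1+o_P(1))\frac{2\tau_u\,s\log N}{m}+O_P\Big(\frac{\log N}{n\lambda^2}\Big)
\le1-2c+o_P(1).
\]
So the left side is at most $1-c$ with probability tending to one. Given $(X_S,W)$, each $V_j$ is normal with mean in $[-\mu,\mu]$ and variance at most $M\dmax$. On the event just described, \eqref{eq:gtail} and a union bound give
\[
\Prob\big[\|V\|_\infty>1\mid X_S,W\big]\le2N\cdot N^{-1/(1-c)}\to0 .
\]

\paragraph{Analysis of $U$.}
Let $u=b/\sqrt s$ and $\eta=8\sqrt{(\log s)/m}$, so that $\eta\le1$ eventually. Apply Lemma~\ref{lem:chi} to the $3s$ vectors $e_i$ and $e_i\pm u$, where the $e_i$ are the standard basis vectors of $\R^s$. With probability at least $1-6/s$, all of them satisfy $|v^TFv|\le\eta\|v\|_2^2/\Cmin$. On this event, polarization gives
\[
|e_i^TFu|=\tfrac14\big|(e_i+u)^TF(e_i+u)-(e_i-u)^TF(e_i-u)\big|\le\frac{\eta}{\Cmin},
\]
because $\|e_i+u\|_2^2+\|e_i-u\|_2^2=4$. As $mA^{-1}=\Sinv+F$, it follows that
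\[
m\|A^{-1}b\|_\infty\le\Dmax+\frac{\eta\sqrt s}{\Cmin},\qquad
m\max_i(A^{-1})_{ii}\le\frac2{\Cmin}.
\]
The first bound controls the term $n\lambda A^{-1}b$ of $U$. The other term, $A^{-1}X_S^TW$, is $N(0,\sigma^2A^{-1})$ given $X_S$. By the second bound, \eqref{eq:gtail} and a union bound, its sup norm is $O_P(\sqrt{(\log s)/m})$. Since $n/m\to1$, condition~\eqref{eq:lam} yields
\[
\|U\|_\infty=O_P\bigg(\lambda+\lambda\sqrt{\frac{s\log s}{n}}+\sqrt{\frac{\log s}{n}}\,\bigg)=o_P(\rho),
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm}(a)}

Since $n-s\to\infty$, the hypothesis forces $\nu<\tau_\ell\le1/\Cmin$ eventually. Put $\delta=\nu\Cmin/2<1/2$ and $d=\dbar-\delta$. Then $qd\ge\tau_\ell-\nu/2>0$, and
\[
\frac{\tau_\ell-\nu}{qd}\le\frac{\tau_\ell-\nu}{\tau_\ell-\nu/2}\le1-\frac{\nu}{2\tau_\ell}\le1-\delta .
\]
Whatever the value of $\lambda$, we have $M\ge b^TA^{-1}b$. Using~\eqref{eq:bAb} and $m<2(\tau_\ell-\nu)s\log N+2$, we obtain
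\[
\frac1{Md}\le(1+o_P(1))\frac{m}{qds}\le\big(2-2\delta+o_P(1)\big)\log N .
\]
So $1/(Md)\le(2-\delta)\log N$ with probability tending to one. On this event, \eqref{eq:gtail} gives $\tail(1/\sqrt{Md})\ge N^{-1+\delta/2-o(1)}$.

Given $(X_S,W)$, the vector $V/\sqrt M$ is Gaussian with covariance $\Gamma\preceq\Cmax I$, and $\tr\Gamma=N(d+\delta)$. On the same event, Lemmas~\ref{lem:kkt} and~\ref{lem:cube}(b) therefore give
\[
\Prob[\Rec\mid X_S,W]\le\Prob\big[\|V\|_\infty\le1\mid X_S,W\big]
\le\exp\Big(-\frac{\delta}{\Cmax}N^{\delta/2-o(1)}\Big)\to0 .
\]
Taking expectations completes the proof.\qed

\section{Illustrative counterexamples}\label{sec:ex}

Theorem 1 of~\cite{W06} asserts both parts of Corollary~\ref{cor} with no bound on $s/p$, for non-increasing $\lambda$ in (a) and for $\lambda\to0$ in (b). We show that each part then fails.

\subsection{The lower threshold}

The proof of Lemma 7 in~\cite{W06} identifies $\Gamma$ with $(\Sigma^{-1})_{S^cS^c}$, which is in fact $\Gamma^{-1}$, and concludes that $\Gamma\succeq I/\Cmax$. Whenever that conclusion is true, Corollary~\ref{cor}(a) applies. Here is an example where it is not.

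Fix an integer $K\ge1$, and put $C=K+2$, $L=128C^4$ and $h=1/L$. For $k\le L$ and $l\le K$, let $\xi_k$ and $\omega_{kl}$ be independent standard normals. Independently, let $\zeta\sim N\big(0,\frac12(I_L+\ones\ones^T)\big)$. Form a block of covariates with unit variance,
\[
x_k^\pm=\sqrt{1-h}\,\xi_k\pm\sqrt h\,\zeta_k,\qquad
y_{kl}=(1-h)\,\xi_k+\sqrt{1-(1-h)^2}\,\omega_{kl}.
\]
Let $\beta^*$ equal $\pm1$ on $x_k^\pm$ and $0$ on $y_{kl}$. Take a growing number of independent copies of the block, so that $s=2p/C$.

Rotate each pair $x_k^\pm$ to $(x_k^+\pm x_k^-)/\sqrt2$. The differences are independent of all the other variables and have covariance $h(I_L+\ones\ones^T)$. Its top eigenvalue is $1+h$, and the eigenvector corresponds to $b$; hence $q=1/(1+h)$. The other variables form independent groups, one for each $k$, each of total variance at most $K+2$. So we may take $\Cmax=C$. The regression of $y_{kl}$ on the variables in $S$ is $\frac12\sqrt{1-h}\,(x_k^++x_k^-)$. This gives $\epsilon=1-\sqrt{1-h}$, $\mu=0$ and $\dmax\le2h$. The block is fixed and non-singular, so~\eqref{eq:ass} holds with some $\Cmin$ and $\Dmax$.

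We now have $\tau_u\le2h$, whereas $\theta_\ell\ge8h$ by~\eqref{eq:theta}. Choose
\[
n=\lceil8hs\log N\rceil+s,\qquad \nu=h,\qquad \lambda=s^{-1/4}.
\]
The printed part (a) predicts $\Prob[\Rec]\to0$. But $\rho=1$ and $N\ge s/2$, so~\eqref{eq:lam} holds and Theorem~\ref{thm}(b) gives $\Prob[\Rec]\to1$. In particular, the range $s\le p/(1+\Cmax)$ in Corollary~\ref{cor} cannot be widened to $s\le2p/\Cmax$.

\subsection{The size of the smallest coefficient}

The variance calculation for Lemma 6 in~\cite{W06} treats $b^T\Sinv b$ as bounded, although it has order $s$. This is why~\eqref{eq:lam} has an extra term. To see that the term cannot be dropped, take $\Sigma=I$ and
\[
N=\lceil\log s\rceil,\quad n=\lceil4s\log N\rceil,\quad \lambda=s^{-1/4},\quad
\kappa=\sqrt{\frac{s\log s}{n}},\quad \beta^*_S=\lambda\sqrt\kappa\,\ones .
\]
Then $\kappa\to\infty$ and $\kappa\le\sqrt{\log s}$, so the hypotheses of the printed part (b) hold with $\nu=1/2$.

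Let $u=\ones/\sqrt s$, and let the columns of $H$ be an orthonormal basis of $u^\perp$. Then $g=X_Su$ and $G=X_SH$ are independent and have standard normal entries. Put $\gamma=(G^TG)^{-1}G^Tg$. Since $H^TA(u-H\gamma)=0$ and $u^T(u-H\gamma)=1$,
\[
A^{-1}u=(u^TA^{-1}u)\,(u-H\gamma).
\]
Given $G$, we have $a^T\gamma\sim N(0,a^T(G^TG)^{-1}a)$ for each fixed $a$. By Lemma~\ref{lem:chi} applied to $G$, and because one-dimensional projections determine a distribution, $\gamma$ is distributed as a standard normal vector divided by an independent $(\chi^2_{m+1})^{1/2}$. Hence $-H\gamma$ is distributed as $(z-\bar z\ones)/(\chi^2_{m+1})^{1/2}$, where $z\sim N(0,I_s)$ has average $\bar z$. By~\eqref{eq:gtail}, $\max_iz_i=(1+o_P(1))\sqrt{2\log s}$. Together with~\eqref{eq:bAb}, this gives
\[
\max_i\,n\lambda(A^{-1}\ones)_i=(\sqrt2+o_P(1))\,\lambda\kappa ,
\]
which exceeds $\rho=\lambda\sqrt\kappa$ with probability tending to one. The maximizing index $i$ depends only on $X_S$. Given $X_S$, the noise term $(A^{-1}X_S^TW)_i$ is non-positive with probability at least $1/2$. When both events occur, $\beta^*_i+U_i<0$. By Lemma~\ref{lem:kkt}, $\limsup\Prob[\Rec]\le1/2$.

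\section{Discussion}\label{sec:disc}

Both sides of the threshold come from the single scalar $b^TA^{-1}b\approx qs/m$. A union bound shows that no dual constraint is violated when this scalar is small, and Lemma~\ref{lem:cube} shows that some constraint is violated when it is large. The thresholds $\tau_\ell$ and $\tau_u$ merge whenever $\mu\to0$ and $\dmax-\dbar\to0$. This includes every admissible covariance with $\Sigma_{S^cS}=0$. In general a gap remains, because the converse makes no use of the mean of $V$. We have kept to the asymptotic setting and hypotheses of~\cite{W06}. We do not reprove the finite-sample statements of~\cite{W09}, and the examples above are directed only at the 2006 text.

\appendix

\section{Proof of Lemma~\ref{lem:kkt}}\label{app:kkt}

A vector $\beta$ minimizes~\eqref{eq:lasso} exactly when $X^T(Y-X\beta)/(n\lambda)$ is a subgradient of $\|\cdot\|_1$ at $\beta$. Suppose $\sgn(\beta)=\sgn(\beta^*)$. On $S$ the condition reads $X_S^TW-A(\beta_S-\beta_S^*)=n\lambda b$, that is, $\beta_S=\beta_S^*+U$. On $S^c$ it then reads $\|V\|_\infty\le1$. This proves the first claim.

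Next, $V=X_{S^c}^Tr$ with $r=X_SA^{-1}b+(I-P)W/(n\lambda)$. The two summands of $r$ are orthogonal, so $\|r\|_2^2=M$; also $X_S^Tr=b$. Gaussian regression gives $X_{S^c}=X_S\Sinv\Sigma_{SS^c}+E$, where $E$ is independent of $(X_S,W)$ and has independent $N(0,\Gamma)$ rows. Hence $V=\Sigma_{S^cS}\Sinv b+E^Tr$, and $E^Tr\sim N(0,M\Gamma)$ given $(X_S,W)$.\qed

\section{Proof of Lemma~\ref{lem:chi}}\label{app:chi}

Write $X_S=G\Sigma_{SS}^{1/2}$, where $G$ has independent standard normal entries, and put $w=\Sigma_{SS}^{-1/2}v$. The ratio in question is $\|w\|_2^2/w^T(G^TG)^{-1}w$. By rotation invariance it has the law of $1/[(G^TG)^{-1}]_{11}$. This is the squared distance from the first column of $G$ to the span of the other $s-1$ columns, so it is $\chi^2_{n-s+1}$. Finally, $|\chi^2_m/m-1|\le\eta/2$ implies $|m/\chi^2_m-1|\le\eta$, so the tail bound follows from~\eqref{eq:ctail}.\qed

\section{Proof of Lemma~\ref{lem:cube}}\label{app:cube}

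(a) Given $k$ coordinates, $Z$ is Gaussian with a covariance $Q-B$ that does not depend on their values. Here $B$ is the covariance of the conditional mean, so it has rank at most $k$ and $0\preceq B\preceq Q\preceq CI$. Thus $\tr B\le kC$.

(b) Suppose that $k\le\delta N/C$ coordinates have been chosen. By (a), the conditional variances sum to at least $Nd$, so some new coordinate has conditional variance at least $d$. In this way we fix, in advance, a list of more than $\delta N/C$ coordinates, each with variance at least $d$ given those before it. Given those before it, each one leaves $[-t,t]$ with probability at least $\tail(t/\sqrt d)$, as one sees by looking at the side on which its conditional mean lies. The probability that all of them stay inside is therefore at most $(1-\tail(t/\sqrt d))^{\delta N/C}$, and $1-x\le e^{-x}$ finishes the proof.\qed

\begin{thebibliography}{99}\small

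\bibitem{AV} R.~I. Arriaga and S.~Vempala. An algorithmic theory of learning: robust concepts and random projection. \emph{Machine Learning}, 63:161--182, 2006.

\bibitem{CR} E.~Cand\`es and B.~Recht. Simple bounds for recovering low-complexity models. \emph{Mathematical Programming}, 141:577--589, 2013. arXiv:1106.1474.

\bibitem{CG} Y.~Chaabouni and D.~Gamarnik. Price of quality: sufficient conditions for sparse recovery using mixed-quality data. arXiv:2605.10713, 2026.

\bibitem{DCPF} C.~Dossal, M.-L. Chabanol, G.~Peyr\'e, and J.~Fadili. Sharp support recovery from noisy random measurements by $\ell_1$ minimization. \emph{Applied and Computational Harmonic Analysis}, 33:24--43, 2012. arXiv:1101.1577.

\bibitem{DR} A.~Dvoretzky and C.~A. Rogers. Absolute and unconditional convergence in normed linear spaces. \emph{Proc. Nat. Acad. Sci. USA}, 36:192--197, 1950.

\bibitem{Fuchs} J.-J. Fuchs. Recovery of exact sparse representations in the presence of bounded noise. \emph{IEEE Trans. Information Theory}, 51:3601--3608, 2005.

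\bibitem{JRY} J.~Jia, K.~Rohe, and B.~Yu. The Lasso under heteroscedasticity. arXiv:1011.1026, 2010.

\bibitem{LS} W.~V. Li and Q.-M. Shao. Gaussian processes: inequalities, small ball probabilities and applications. In \emph{Handbook of Statistics}, volume 19, pages 533--597. North-Holland, 2001.

\bibitem{MB} N.~Meinshausen and P.~B\"uhlmann. High-dimensional graphs and variable selection with the Lasso. \emph{Annals of Statistics}, 34:1436--1462, 2006.

\bibitem{NLC} M.~Neykov, J.~S. Liu, and T.~Cai. $L_1$-regularized least squares for support recovery of high dimensional single index models with Gaussian designs. arXiv:1511.08102, 2015.

\bibitem{Tib} R.~Tibshirani. Regression shrinkage and selection via the Lasso. \emph{J. Royal Statistical Society B}, 58:267--288, 1996.

\bibitem{W06} M.~J. Wainwright. Sharp thresholds for high-dimensional and noisy recovery of sparsity. arXiv:math/0605740, May 2006.

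\bibitem{W09} M.~J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Information Theory}, 55:2183--2202, 2009.

\bibitem{W19} M.~J. Wainwright. \emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press, 2019.

\bibitem{ZY} P.~Zhao and B.~Yu. On model selection consistency of Lasso. \emph{Journal of Machine Learning Research}, 7:2541--2563, 2006.

\end{thebibliography}

\end{document}
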